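# A Single Point Source Determines a Medium with Memory in Every Non-Constant Layered Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coefficient inverse problem for the 3D wave equation with damping and memory is studied. The speed, the damping and a space- and time-dependent memory kernel are unknown in a bounded domain. The data come from one point source and are recorded on a small piece of a plane. Global uniqueness is established for every non-constant layered background and almost every position of the source. It covers all damped targets and all targets whose static contrast keeps one sign. The result is shown to fail for a constant background. The method also solves the inverse backscattering problem for these targets in even dimensions $n\ge4$.

## 1. Introduction

We prove global uniqueness theorems for a Coefficient Inverse Problem (CIP) for the 3D wave equation with zero initial data and only one incident wave. Klibanov, Li and Zhang [9] constructed a globally convergent numerical method for a CIP of this kind, for the equation $c(x)u_{tt}=\Delta u$ with $c=1$ outside a cube. They had to assume uniqueness, since no proof was available.

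We study the uniqueness question for buried targets. The background is a known horizontally layered medium, and the target may be lossy and dispersive. Three functions are unknown: the coefficient $c(x)$, a damping $\sigma(x)$ and a memory kernel $\chi(x,t)$. The kernel alone depends on four variables, while the data depend on three. In spite of this count, uniqueness holds, and it holds exactly when the background is not constant. Our results are:

1. In every non-constant layered background, one point source in almost any position determines $c$, $\sigma$ and $\chi$ (Theorem 4.1). The target must satisfy an explicit non-degeneracy condition. This condition holds whenever $\sigma\not\equiv0$, whenever the static contrast is nonzero and keeps one sign, and generically. The competing medium is arbitrary.
2. If the background has different values at the top and at the bottom, then one plane wave determines the same three functions (Theorem 4.2).
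3. In a constant background both conclusions are false, for every position of the source and every plane wave (Theorem 4.3).
4. In a constant background of even dimension $n\ge4$, backscattering data determine $c$, $\sigma$ and $\chi$ for every damped or one-signed target (Theorem 4.4).

These theorems are global: the coefficients need not be small or close to each other. They are only bounded and measurable, and nothing is assumed about geodesics.

We do not solve the problem of [9] itself, which has a constant background and no memory. Theorem 4.1 excludes that background, and the example in Theorem 4.3 uses memory. Also, we use the data for all times, and we prove no stability estimate.

The Carleman method of Bukhgeim and Klibanov [2] requires a non-vanishing initial state. Rakesh and Salo [15] adapted it to zero initial data and recovered a potential from two opposite plane waves. For one wave, uniqueness is known for speeds close to a constant [13, 16] and, locally, for generic potentials [17]. Oksanen, Rakesh and Salo [14] showed that one plane wave distinguishes the constant speed from all other smooth speeds. The recent paper [8] proves uniqueness for one point source within an approximate model. General memory kernels have been recovered from infinitely many boundary measurements [1], and kernels of product form from a few [12]. For acoustic backscattering, uniqueness is known near a constant speed [18]. See [5, 7] for recent partial results on backscattering.

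Our proof works at low frequencies. This idea goes back to Lavrent'ev [11], who used the leading term and many sources; see also Kokurin [10]. We use instead the logarithmic branch point of the Green's function at zero frequency. Such points are classical in even dimensions [19], and layering creates one in 3D. The logarithm can be replaced by a free parameter. When this parameter is large, multiple scattering turns the single wave into a harmonic polynomial of any prescribed degree. A variant of Calderón's argument with exponentials [3] then finishes the proof. The counterexample adapts the fixed-frequency construction of Devaney [4] so as to preserve causality and passivity.

Section 2 states the CIP. Section 3 embeds it in a one-parameter family of integral equations. Section 4 contains the theorems, and section 5 their proofs.

## 2. Statement of the Inverse Problem

We write $x=(x',z)\in\mathbb R^2\times\mathbb R$. Let $H>0$ and $\Omega=\{|x|<H\}$. The known background is a function $b(z)$ such that
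$$b\in L^\infty(\mathbb R),\qquad b\ge b_0>0,\qquad b(z)=b_\pm\ \text{ for }\pm z>H. \tag{2.1}$$
A *medium* is a triple of real measurable functions $(c,\sigma,\chi)$ such that, with some positive constants $c_0,C,\alpha$,
$$c_0\le c\le C,\qquad 0\le\sigma\le C,\qquad |\chi(x,t)|\le Ce^{-\alpha t}\quad(t>0), \tag{2.2}$$
$$c=b,\quad \sigma=0,\quad \chi=0\quad\text{for }x\notin\Omega, \tag{2.3}$$
$$\operatorname{Re}\big(s\widehat\chi(x,s)\big)\ge0\quad\text{for }\operatorname{Re}s>0. \tag{2.4}$$
Here $\widehat\chi=\int_0^\infty\chi e^{-st}dt$. Condition (2.4) says that the medium is passive. Debye and Lorentz materials are examples.

Let $x_0=(x_0',z_0)$ with $z_0>H$. The forward problem is
$$c\,u_{tt}+\sigma u_t+\partial_t^2\int_0^\infty\chi(x,t')\,u(x,t-t')\,dt'=\Delta u+\delta(x-x_0)\delta(t),\qquad u|_{t<0}=0. \tag{2.5}$$
For $\sigma=\chi=0$ and $b\equiv1$ this is the forward problem of [9]. The Laplace transform $U$ of $u$ satisfies
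$$(-\Delta+s^2b+W)U=\delta(x-x_0),\qquad W(x,s)=s\sigma+s^2(c-b)+s^2\widehat\chi. \tag{2.6}$$
The function $W$ is holomorphic in $\operatorname{Re}s>-\alpha$ with values in $L^\infty(\Omega)$. It determines the medium, since $\sigma=\partial_sW|_{s=0}$ and $c-b=\lim_{s\to+\infty}s^{-2}W$.

For $\operatorname{Re}s>0$, (2.2) and (2.4) give
$$\operatorname{Re}\ s^{-1}\!\int\big(|\nabla v|^2+(s^2b+W)|v|^2\big)dx\ \ge\ \operatorname{Re}s\int\big(|s|^{-2}|\nabla v|^2+c_0|v|^2\big)dx .$$
So the operator in (2.6) maps $H^2(\mathbb R^3)$ bijectively onto $L^2(\mathbb R^3)$. Its inverse is holomorphic in $s$ and polynomially bounded for $\operatorname{Re}s\ge1$. We define $u$ by the inverse Laplace transform. Let $G(s)=(-\Delta+s^2b)^{-1}$, with the symmetric kernel $G(x,y,s)$. Then
$$U+G(s)WU=U^b,\qquad U-U^b\in H^2(\mathbb R^3), \tag{2.7}$$
where $U^b=G(\cdot,x_0,s)$.

We also allow a plane wave coming from above with a horizontal slowness $\eta_0\in\mathbb R^2$, $|\eta_0|^2<b_0$. Up to a nonzero factor depending only on $s$, its field is given by (2.7) with
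$$U^b=e^{-s\eta_0\cdot x'}f(z),\qquad f''=s^2(b-|\eta_0|^2)f,\qquad f=e^{sz\sqrt{b_--|\eta_0|^2}}\ \text{ for }z<-H. \tag{2.8}$$

**Coefficient Inverse Problem (CIP).** *Let $\Gamma$ be a nonempty open subset of a plane $\{z=H'\}$, $H'>H$, with $x_0\notin\Gamma$. For one incident wave, the function $u(x,t)$ is given for $x\in\Gamma$ and all $t$. Find $c$, $\sigma$ and $\chi$.*

These data determine $U(x,s)$ for $x\in\Gamma$ and $s>0$. We use only small $s$.

## 3. A Family of Integral Equations

In this section $b$ is not constant. We refer to $b_+\ne b_-$ as Case I and to $b_+=b_-$ as Case II. Fix an open ball $B$ containing $\overline\Omega$ and $x_0$. Write $y=(y',\zeta)$.

### 3.1. The Green's function of the background

Let $\varphi(z;\tau,\lambda)=(\varphi_1,\varphi_2)^T$ solve
$$\varphi''=(\tau+\lambda b)\varphi,\qquad \varphi(0)=(1,0)^T,\quad \varphi'(0)=(0,1)^T. \tag{3.1}$$
This function is entire in $(\tau,\lambda)$.

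**Lemma 3.1.** *There are operator functions $A(s),\Lambda(s):L^2(B)\to C(\overline B)$, holomorphic near $s=0$, such that*
$$G(s)=A(s)+\Lambda(s)\ln s\quad\text{for small }s>0. \tag{3.2}$$
*The kernel of $\Lambda$ is symmetric and has the form*
$$\Lambda(x,y,s)=s^m\int Y(x,\eta,s)\cdot Z(y,-\eta,s)\,d\nu(\eta),\qquad m\ge2. \tag{3.3}$$

*In Case I, $d\nu$ is a positive radial weight times $d\eta$ on an annulus in $\mathbb R^2$, and*
$$Y=e^{-s\eta\cdot x'}\varphi(z;-s^2|\eta|^2,s^2),\qquad Z=E(-s^2|\eta|^2,s^2)\,Y .$$
*The symmetric matrix $E$ is holomorphic near $(0,0)$, and for some number $z_*$*
$$E(0,0)=\frac1{b_+-b_-}\begin{pmatrix}z_*&1\\1&0\end{pmatrix}. \tag{3.4}$$

*In Case II, $\nu$ is arc length on the unit circle, $Y=\psi(z,s)e^{-sk(s)\eta\cdot x'}$ and $Z=\rho(s)Y$. The functions $\psi,k,\rho$ are holomorphic near $s=0$, with $\psi(z,0)=1$ and $k(0)\rho(0)\neq0$.*

**Proof.** Put $\lambda=s^2$. Apply the Fourier transform in $x'$, with the dual variable $\xi$, and put $\tau=|\xi|^2$. Fix a small $\tau_1>0$. On functions with $\tau>\tau_1$ we have $-\Delta\ge\tau_1$. By the Neumann series, this part of $G$ is holomorphic near $\lambda=0$ as an operator from $L^2$ to $H^2\subset C$. The remaining part has the kernel
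$$\frac1{4\pi}\int_0^{\tau_1}\frac{f_+(z_>)f_-(z_<)}{D}\,J_0\big(\sqrt\tau\,|x'-y'|\big)\,d\tau. \tag{3.5}$$
Here $z_>=\max(z,\zeta)$ and $z_<=\min(z,\zeta)$. The functions $f_\pm$ solve the equation in (3.1) and equal $e^{\mp\gamma_\pm z}$ for $\pm z>H$, where $\gamma_\pm=\sqrt{\tau+\lambda b_\pm}$. Their Wronskian is $D=f_+f_-'-f_+'f_-$. The Bessel factor is entire in $\tau$. At $\tau=-r^2$ it equals the mean of $e^{-\xi\cdot(x'-y')}$ over the circle $|\xi|=r$.

Since $f_\pm''=(\gamma_\pm^2+\lambda(b-b_\pm))f_\pm$, the function $f_\pm$ is entire in $(\gamma_\pm,\lambda)$ and equals $e^{\mp\gamma_\pm z}$ at $\lambda=0$. Hence, with an entire function $D_0$,
$$\mathbf f_\pm:=(f_\pm(0),f_\pm'(0))^T=(1,\mp\gamma_\pm)^T+O(\lambda),\qquad D=\gamma_++\gamma_-+\lambda D_0. \tag{3.6}$$

*Case I.* Put $d=b_+-b_-$. Then $\lambda=(\gamma_+^2-\gamma_-^2)/d$, and $(\gamma_+^2,\gamma_-^2)$ is an invertible linear function of $(\tau,\lambda)$. So we may treat $\gamma_+$ and $\gamma_-$ as independent variables. Put $\gamma=\gamma_+-\gamma_-$. By (3.6), $\lambda/D=\gamma/(d+\gamma D_0)$, which is holomorphic near the origin. Since $f_\pm=\mathbf f_\pm\cdot\varphi$,
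$$\frac{\lambda f_+(z_>)f_-(z_<)}{D}=\varphi(z)^T\mathsf M\,\varphi(\zeta)+\frac\lambda2\big(\varphi_1(z_>)\varphi_2(z_<)-\varphi_2(z_>)\varphi_1(z_<)\big),$$
where, with $z_*=2D_0(0)/d$,
$$\mathsf M=\frac{\lambda}{2D}\big(\mathbf f_+\mathbf f_-^T+\mathbf f_-\mathbf f_+^T\big)=\frac\gamma d\begin{pmatrix}1&0\\0&0\end{pmatrix}-\frac{\gamma^2}{2d}\begin{pmatrix}z_*&1\\1&0\end{pmatrix}+O\big(|\gamma_+|^3+|\gamma_-|^3\big).$$
Separating by parity in $\gamma_+$ and $\gamma_-$, write
$$\mathsf M=E_0+\gamma_+E_++\gamma_-E_-+\gamma_+\gamma_-E,$$
where the four matrices are holomorphic in $(\tau,\lambda)$. The coefficient of $\gamma_+\gamma_-$ in the expansion above gives (3.4).

Multiply (3.5) by $\lambda$ and integrate term by term. The terms without a factor $\gamma_\pm$ give holomorphic functions of $s$. So do the terms with a single factor $\gamma_\pm$: take $\gamma_\pm$ as the variable of integration, with the limits $s\sqrt{b_\pm}$ and $\sqrt{\tau_1+\lambda b_\pm}$. It remains to consider
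$$\int_0^{\tau_1}\gamma_+\gamma_-F(\tau,\lambda)\,d\tau,\qquad F=\varphi(z)^TE\,\varphi(\zeta)\,J_0\big(\sqrt\tau\,|x'-y'|\big).$$
Put $\varrho=(\gamma_++\gamma_-)^2$, $\varrho'=\lambda^2d^2/\varrho$ and $\bar b=(b_++b_-)/2$. Then
$$\tau=\frac{\varrho+\varrho'}4-\bar b\lambda,\qquad \gamma_+\gamma_-\,d\tau=\frac{(\varrho-\varrho')^2}{16}\,\frac{d\varrho}{\varrho}.$$
At both endpoints $\varrho$ and $\varrho'$ are holomorphic in $\lambda$. At the lower one $\varrho$ is a positive multiple of $\lambda$. At the upper one it tends to $4\tau_1$ as $\lambda\to0$.

Expand $(\varrho-\varrho')^2F/16$ in powers $\varrho^i\varrho'^j$. The terms with $i\ne j$ integrate to a holomorphic function of $\lambda$. The terms with $i=j$ give a holomorphic function minus $F_0(\lambda)\ln\lambda$. Here $F_0$ is the mean of $(\varrho-\varrho')^2F/16$ over the circle $|\varrho|=\lambda|d|$. Substituting $\varrho=\lambda|d|e^{i\phi}$ and $r=\bar b-\frac12|d|\cos\phi$, we find
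$$F_0=-\frac{\lambda^2}\pi\int w(r)F(-\lambda r,\lambda)\,dr,\qquad w(r)=\sqrt{(r-b_-)(b_+-r)},$$
where $r$ runs from $\min b_\pm$ to $\max b_\pm$. So $\Lambda=-F_0/(2\pi\lambda)$. This is (3.3) with $m=2$ and $d\nu=w(|\eta|^2)\,d\eta/(2\pi^3)$.

We have obtained (3.2) with $s^2A(s)$ holomorphic. But $0\le G(s)\le(-\Delta)^{-1}$, so $G(s)$ stays bounded on $L^2(B)$ as $s\downarrow0$. Hence $A$ has no pole.

*Case II.* Now put $\gamma=\gamma_+=\gamma_-$ and use the variables $(\gamma,\lambda)$. By (3.6) and the implicit function theorem, $D=(\gamma-\gamma_0(\lambda))D_1$ near the origin, where $\gamma_0(0)=0$ and $D_1(0,0)=2$. The kernel (3.5) equals
$$\int_{s\sqrt{b_+}}^{\sqrt{\tau_1+\lambda b_+}}\frac{N(\gamma,\lambda)}{\gamma-\gamma_0(\lambda)}\,d\gamma,\qquad N=\frac{\gamma f_+(z_>)f_-(z_<)}{2\pi D_1}J_0\big(\sqrt{\gamma^2-\lambda b_+}\,|x'-y'|\big).$$
Since $\gamma_0=O(s^2)$, we get (3.2) with $\Lambda=-N(\gamma_0,\lambda)$. At $\gamma=\gamma_0$ the functions $f_\pm$ are proportional. So (3.3) holds with $\psi=f_-$ and $k=\sqrt{b_+-\gamma_0^2/s^2}$, provided that $\gamma_0\not\equiv0$. The number $m$ is then the order of the zero of $\gamma_0(s^2)$.

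Suppose that $\gamma_0\equiv0$. Then for all small $\lambda$ the solution of $f''=\lambda(b-b_+)f$ which equals $1$ for $z<-H$ has $f'=0$ for $z>H$. Write $f=1+\lambda f_1+\dots$. The first order gives $f_1''=b-b_+$ and $f_1'=0$ for $|z|>H$. The second order gives $0=\int(b-b_+)f_1\,dz=-\int(f_1')^2dz$. Hence $b\equiv b_+$, a contradiction. $\square$

### 3.2. Expansion of the logarithmic term

Let $\mathcal H_L$ be the space of harmonic polynomials of degree at most $L$. We define spaces $\mathcal F_L$ as follows.

- In Case I, $\mathcal F_L$ consists of the harmonic polynomials $p$ whose Cauchy data $p|_{z=0}$ and $p_z|_{z=0}$ have degree at most $L$. Thus $\mathcal H_L\subset\mathcal F_L\subset\mathcal H_{L+1}$.
- In Case II, $\mathcal F_L$ consists of the elements of $\mathcal H_L$ which do not depend on $z$.

Let $\pi_{l,i}$ be real orthonormal polynomials in $L^2(\nu)$. For fixed $l$ they form a basis of the polynomials of degree at most $l$ which are orthogonal to all polynomials of lower degree. Put
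$$Y_{l,i}=s^{-l}\!\int Y(\cdot,\eta,s)\pi_{l,i}(\eta)\,d\nu,\qquad Z_{l,i}=s^{-l}\!\int Z(\cdot,-\eta,s)\pi_{l,i}(\eta)\,d\nu .$$
Let $\Phi_l^s$ be the row of all components of the $Y_{l,i}$. Let $\Psi_l^s$ be the row of all components of the $Z_{l,i}$, in the same order. For a given $L$ put $\Phi^s=(\Phi_0^s,\dots,\Phi_L^s)$ and $\Psi^s=(\Psi_0^s,\dots,\Psi_L^s)$. We omit the superscript when $s=0$.

**Lemma 3.2.** *The rows $\Phi^s,\Psi^s$ are holomorphic near $s=0$, and each of $\Phi,\Psi$ is a basis of $\mathcal F_L$. Uniformly for $x,y\in\overline B$,*
$$\Lambda(x,y,s)=\sum_{l\le L}s^{2l+m}\,\Phi_l^s(x)\Psi_l^s(y)^T+O(s^{2L+m+2}), \tag{3.7}$$
$$Y(x,\eta,s)=\sum_{l\le L}s^l\sum_iY_{l,i}(x,s)\pi_{l,i}(\eta)+O(s^{L+1}). \tag{3.8}$$
*Formula (3.8) holds uniformly on the support of $\nu$, and in Case I on every bounded subset of $\mathbb R^2$.*

**Proof.** The Taylor coefficient of $s^j$ in $Y$ or $Z$ is a polynomial in $\eta$ of degree at most $j$. Hence $Y_{l,i}$ and $Z_{l,i}$ are holomorphic. The sum in (3.8) is the orthogonal projection of $Y$ onto the polynomials of degree at most $L$. This projection reproduces the terms with $j\le L$, which gives (3.8). The same holds for $Z$. Substitute both expansions in (3.3). The cross terms vanish by orthogonality, and we obtain (3.7).

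In Case II the functions $Y_{l,i}(\cdot,0)$ and $Z_{l,i}(\cdot,0)$ are nonzero multiples of the real and imaginary parts of $(x_1+\mathrm ix_2)^l$, if we take $\pi_{l,i}$ trigonometric.

In Case I write $Y_{l,i}(\cdot,0)=(C_{l,i},S_{l,i})^T$. This is the integral of $\pi_{l,i}$ against the part of degree $l$ in $\eta$ of the harmonic vector function
$$e^{-\eta\cdot x'}\big(\cos(|\eta|z),\ \sin(|\eta|z)/|\eta|\big)^T .$$
So $C_{l,i}$ and $S_{l,i}$ are homogeneous harmonic polynomials of degrees $l$ and $l+1$. Their Cauchy data are $(\phi_{l,i},0)$ and $(0,\phi_{l,i})$, where
$$\phi_{l,i}(x')=\frac{(-1)^l}{l!}\int(\eta\cdot x')^l\pi_{l,i}(\eta)\,d\nu .$$
A combination of the $\pi_{l,i}$ which is orthogonal to all $(\eta\cdot x')^l$ is orthogonal to all polynomials of degree at most $l$, and so it is zero. Hence these $l+1$ functions $\phi_{l,i}$ form a basis of the homogeneous polynomials of degree $l$ in $x'$. Thus $\Phi$ is a basis of $\mathcal F_L$. By (3.4),
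$$Z_{l,i}(\cdot,0)=\frac{(-1)^l}{b_+-b_-}\big(z_*C_{l,i}+S_{l,i},\ C_{l,i}\big)^T\quad\text{modulo }\mathcal F_{l-1}, \tag{3.9}$$
where $\mathcal F_{-1}=\{0\}$. So $\Psi$ is a basis as well. $\square$

### 3.3. Replacing the logarithm by a parameter

For $\mu\in\mathbb C$ put $G^\mu=A+\mu\Lambda$, and consider in $L^2(B)$ the equation
$$U^\mu+G^\mu WU^\mu=f^\mu. \tag{3.10}$$
For the plane wave, $f^\mu$ is the function (2.8). For the point source, $f^\mu=G^\mu(\cdot,x_0,s)$ is the element of $L^2(B)$ representing the functional $v\mapsto(G^\mu v)(x_0)$. At $\mu=\ln s$ equation (3.10) is (2.7).

The solution $U^\mu$ has two properties. First, it is holomorphic in the variables $(s,s\mu)$ near $(0,0)$, since $W=O(s)$ and $\Lambda=O(s^2)$. Second, for each small $s$ it is meromorphic in $\mu\in\mathbb C$, and regular wherever (3.10) is uniquely solvable. This follows from the analytic Fredholm theorem, since $\Lambda$ is compact.

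**Lemma 3.3.** *Let a scalar function $\mathcal I(s,\mu)$ have these two properties. If $\mathcal I(s,\ln s)=0$ for small $s>0$, then $\mathcal I(s,\cdot)\equiv0$ for all small $s>0$.*

**Proof.** Suppose that the Taylor series of $\mathcal I$ in $(s,s\mu)$ is not zero. Its lowest homogeneous part is $s^NP(\mu)$ with a polynomial $P\ne0$. Then $P(\ln s)=O(s|\ln s|^{N+1})\to0$ as $s\downarrow0$, which is impossible. So $\mathcal I$ vanishes for small $s\mu$, and then for all $\mu$ by continuation. $\square$

Let $W=s^\kappa(W_0+O(s))$ with $\kappa\ge1$. Introduce the bilinear form
$$\langle p,p'\rangle=\int_\Omega W_0\,p\,p'\,dx. \tag{3.11}$$
It is non-degenerate on $\mathcal F_L$ exactly when the matrix $M=\langle\Psi^T,\Phi\rangle$ is invertible. In this case
$$K_L(\cdot,x_0)=\Phi M^{-1}\Psi(x_0)^T \tag{3.12}$$
is the reproducing kernel of $\mathcal F_L$, that is, $\langle K_L(\cdot,x_0),p\rangle=p(x_0)$ for all $p\in\mathcal F_L$.

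**Lemma 3.4.** *Let $M$ be invertible. Fix $\theta\ne0$ and put $\mu=\theta^{-1}s^{-2L-m-\kappa-1}$. Then (3.10) is uniquely solvable for small $s>0$, and the following limits hold in $L^2(B)$ as $s\downarrow0$.*

*(a) For the point source, $s^\kappa U^\mu\to K_L(\cdot,x_0)$.*

*(b) Suppose that $f^\mu=\sum_{l\le L}s^l\Phi_l^s(\mathbf a_l+O(s))+s^{L+1}(g+O(s))$ with constant columns $\mathbf a_l$. Then $s^{-L-1}U^\mu\to p+\theta P$, where*
$$p=g-\Phi M^{-1}\langle\Psi^T,g\rangle,\qquad P=\Phi M^{-1}(0,\dots,0,\mathbf a_L^T)^T. \tag{3.13}$$

**Proof.** Let $\varepsilon$ be the diagonal matrix whose $l$-th block is $\theta s^{2(L-l)+1}$ times the identity. Put $T^sv=s^{-\kappa}\int_B(\Psi^s)^TWv\,dy$. By (3.7),
$$G^\mu W=R+\Phi^s\varepsilon^{-1}T^s,\qquad\|R\|=O(s).$$
Put $Q=(I+R)^{-1}$. For a right hand side $\Phi^s\mathbf a+g^s$, introduce the unknown $\mathbf y=\mathbf a-\varepsilon^{-1}T^sU$. Then (3.10) is equivalent to
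$$U=Q(g^s+\Phi^s\mathbf y),\qquad(\varepsilon+T^sQ\Phi^s)\,\mathbf y=\varepsilon\mathbf a-T^sQg^s. \tag{3.14}$$
Since $\varepsilon+T^sQ\Phi^s\to M$, this system is uniquely solvable for small $s$.

In (a) apply (3.14) to $s^\kappa f^\mu$. By (3.7) we may take $\varepsilon\mathbf a=\Psi^s(x_0)^T$ and $g^s=O(s)$, which gives (3.12).

In (b) the $l$-th block of $\varepsilon\mathbf a$ is $\theta s^{2L+1-l}(\mathbf a_l+O(s))$. Only the block $l=L$ survives after division by $s^{L+1}$, which gives (3.13). $\square$

## 4. Uniqueness and Non-uniqueness

### 4.1. Non-degenerate media

We call a medium *non-degenerate* if $W\not\equiv0$ and the form (3.11), built from the first nonzero Taylor coefficient $W_0$ of $W$, is non-degenerate on every $\mathcal F_L$ and every $\mathcal H_L$. For a constant background we require this only on every $\mathcal H_L$. The *static contrast* of a medium is
$$V(x)=c(x)-b(z)+\int_0^\infty\chi(x,t)\,dt .$$

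**Lemma 4.1.** *A medium is non-degenerate in each of the following cases:*

*(i) $\sigma\not\equiv0$;*

*(ii) $\sigma\equiv0$, $V\not\equiv0$, and $V$ does not change sign.*

*Furthermore, any medium with $\sigma\equiv0$ becomes non-degenerate when $c$ is replaced by $c+\beta1_\Omega$, for all but countably many numbers $\beta>0$.*

**Proof.** We have $W_0=\sigma$ in case (i) and $W_0=V$ in case (ii). A nonzero polynomial vanishes only on a null set, so the form is definite on real polynomials. In the last statement each Gram determinant of $V+\beta1_\Omega$ is a nonzero polynomial in $\beta$. $\square$

### 4.2. Theorems

**Theorem 4.1** (one point source). *Let the background (2.1) be non-constant, and let $(c_1,\sigma_1,\chi_1)$ be a non-degenerate medium. Then there is a set $\mathcal N\subset\mathbb R^3$ of measure zero with the following property. If $x_0\in\{z>H\}\setminus\mathcal N$ and any medium $(c_2,\sigma_2,\chi_2)$ gives the same data on $\Gamma$ for the source $x_0$, then*
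$$c_1=c_2,\qquad\sigma_1=\sigma_2,\qquad\chi_1=\chi_2\qquad\text{almost everywhere.} \tag{4.1}$$
*The set $\mathcal N$ is a countable union of proper algebraic sets. It depends only on $b$ and on the first medium.*

**Theorem 4.2** (one plane wave). *Let $b_+\ne b_-$, and let the first medium be non-degenerate. If any second medium gives the same data on $\Gamma$ for one plane wave (2.8), then (4.1) holds.*

**Theorem 4.3** (constant background). *Let $b$ be constant. There is a medium satisfying (ii) with the following property. For every point source in $\{z>H\}$, and for every plane wave, some other medium satisfying (ii) has a different static contrast and produces the same field outside $\Omega$ at all times.*

The last theorem concerns $\mathbb R^n$ with $b\equiv1$. Media are defined by (2.2)–(2.4) as before. Let $U(x,s,\omega)$ solve (2.7) with $U^b=e^{-s\omega\cdot x}$, $|\omega|=1$. Up to a known factor, the backscattering amplitude is
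$$a(s,\omega)=\int_\Omega W(x,s)\,U(x,s,\omega)\,e^{-s\omega\cdot x}dx. \tag{4.2}$$

**Theorem 4.4** (backscattering). *Let $n\ge4$ be even. Let the first medium satisfy (i) or (ii), and let the second one be arbitrary. If $a_1(s,\omega)=a_2(s,\omega)$ for all $\omega$ and all small $s>0$, then (4.1) holds.*

**Remarks 4.1.**

1. The layering in Theorem 4.1 may be arbitrarily weak and thin, and it need not meet the target.
2. For a damped target, Theorems 4.1, 4.2 and 4.4 impose no condition on $c$ or $\chi$ beyond (2.2)–(2.4).
3. Passivity implies $\int_0^\infty\chi\,dt\ge0$. Hence $V\ge0$ whenever $c\ge b$.
4. The case $\sigma=\chi=0$ is included in Theorems 4.1, 4.2 and 4.4. It gives uniqueness for bounded measurable coefficients of the equation $c\,u_{tt}=\Delta u$.

## 5. Proofs

Suppose that the two media are different. Then for some integer $r\ge1$
$$W_1-W_2=s^r\big(q+O(s)\big),\qquad q\in L^\infty(\Omega),\quad q\ne0. \tag{5.1}$$
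In the proofs of Theorems 4.1, 4.2 and 4.4 we show that this is impossible. Let $\mathcal P$ be the linear space of harmonic polynomials $p$ such that $\int qph\,dx=0$ for all harmonic polynomials $h$.

### 5.1. Two lemmas

**Lemma 5.1.** *If $\mathcal P$ contains a polynomial $p_l$ of degree exactly $l$ for every $l\ge0$, then $q=0$.*

**Proof.** Put $F(\xi)=\int qe^{\xi\cdot x}dx$ for $\xi\in\mathbb C^3$. On the cone $\mathcal C=\{\xi\cdot\xi=0\}$ all powers of $\xi\cdot x$ are harmonic in $x$. Hence $p_l(\partial)F=0$ on $\mathcal C$.

Suppose that $q\ne0$, and let $F_N$ be the lowest nonzero homogeneous part of $F$. Write $F_N=(\xi\cdot\xi)^l\widetilde F$, where $\xi\cdot\xi$ does not divide $\widetilde F$. Let $\widetilde p$ be the top homogeneous part of $p_l$. The part of degree $N-l$ of $p_l(\partial)F$ is $\widetilde p(\partial)F_N$. It vanishes on $\mathcal C$, since $\mathcal C$ is a cone.

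On $\mathcal C$ a term of $\widetilde p(\partial)F_N$ can be nonzero only if each of the $l$ factors $\xi\cdot\xi$ is differentiated once. Hence
$$0=\widetilde p(\partial)F_N=2^ll!\,\widetilde p\,\widetilde F\quad\text{on }\mathcal C .$$
The polynomial $\xi\cdot\xi$ is irreducible in three variables, so it divides $\widetilde p$. But a nonzero harmonic polynomial is never divisible by $\xi\cdot\xi$. $\square$

**Lemma 5.2.** *Let $b$ be non-constant, and let the two media give the same data on $\Gamma$. Suppose that for some choice of $\mu=\mu(s)$ equation (3.10) for the first medium is uniquely solvable for small $s>0$. If a scalar multiple of $U_1^\mu$ tends in $L^2(B)$ to a harmonic polynomial $p$ as $s\downarrow0$, then $p\in\mathcal P$.*

**Proof.** For $s>0$ put $w=U_1-U_2\in H^2(\mathbb R^3)$. In $\{z>H\}$ we have $\Delta w=s^2b_+w$. So $w$ is analytic there and vanishes on the whole plane $\{z=H'\}$. Multiplying the equation by $w$ and integrating over $\{z>H'\}$, we get $w=0$ in that half-space. A solution of $\Delta w=s^2bw$ with bounded $b$ which vanishes on an open subset of a connected open set vanishes on all of it. Hence $w=0$ outside $\Omega$. Also,
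$$(\Delta-s^2b-W_2)w=(W_1-W_2)U_1 .$$

Let $h$ be a harmonic polynomial, and let $T$ be the Newtonian potential on $B$. The function
$$v(s)=\big(I+T(s^2b+W_2)\big)^{-1}h=h+O(s)$$
is holomorphic near $s=0$ and satisfies $\Delta v=(s^2b+W_2)v$ in $B$. Since $w$ has compact support in $B$, the function
$$\mathcal I(s,\mu)=\int_B(W_1-W_2)\,U_1^\mu\,v\,dx$$
vanishes at $\mu=\ln s$. By Lemma 3.3 it vanishes for all $\mu$. Take $\mu=\mu(s)$, normalize $U_1^\mu$, divide by $s^r$ and let $s\downarrow0$. We obtain $\int qph\,dx=0$. $\square$

### 5.2. Proof of Theorem 4.1

The form (3.11) now refers to the first medium. By Lemmas 3.4(a) and 5.2, $K_L(\cdot,x_0)\in\mathcal P$ for every $L$.

By (3.12), the coordinates of $K_L(\cdot,x_0)$ in the basis $\Phi$ are linearly independent polynomials in $x_0$. For each $L$ choose the coordinate of one basis element of the highest degree, and include its zero set in $\mathcal N$. For $x_0\notin\mathcal N$ the degree of $K_L(\cdot,x_0)$ is then exactly $L+1$ in Case I and exactly $L$ in Case II. In Case II, Lemma 5.1 now contradicts (5.1).

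In Case I we still need the degree zero. Take $\mu=s^{-m-1/2}$. Then $G^\mu W_1\to0$. By (3.3) and (3.4), $s^{1/2}U_1^\mu$ tends to a nonzero multiple of
$$\ell=z+z_0+z_* .$$
So both $\ell$ and $K_0(\cdot,x_0)$ lie in $\mathcal P\cap\mathcal F_0$, where $\mathcal F_0=\operatorname{span}\{1,z\}$. We have $K_0(\cdot,x_0)\ne0$ and $\langle K_0(\cdot,x_0),z-z_0\rangle=0$.

On the other hand, $\langle\ell,z-z_0\rangle$ is a quadratic polynomial in $z_0$ with the leading coefficient $-\langle1,1\rangle\ne0$. Include its zero set in $\mathcal N$. For the remaining $x_0$ the polynomials $\ell$ and $K_0(\cdot,x_0)$ are linearly independent, so $1\in\mathcal P$. Lemma 5.1 again contradicts (5.1). $\square$

### 5.3. Proof of Theorem 4.2

In (2.8) we have $f(0)=1+O(s)$ and $f'(0)=O(s)$. Hence
$$U^b=\big(1+O(s),\ O(s)\big)\cdot Y(x,\eta_0,s).$$
Taking $\mu=0$ in Lemma 5.2, we get $1\in\mathcal P$.

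Fix $L\ge0$. By (3.8) with $L+1$ in place of $L$, Lemma 3.4(b) applies with
$$g=\sum_i\pi_{L+1,i}(\eta_0)\,C_{L+1,i}.$$
The column $\mathbf a_L$ has the entries $\pi_{L,i}(\eta_0)$ in the positions of the first components, and zeros in the positions of the second ones. Since $\theta\ne0$ is arbitrary, both polynomials $p$ and $P$ of (3.13) belong to $\mathcal P$.

Suppose that $\pi_{L+1,i}(\eta_0)\ne0$ for some $i$. Then $g|_{z=0}$ has degree $L+1$, while $p-g\in\mathcal F_L$. So $p$ has degree $L+1$.

Suppose that $\pi_{L,i}(\eta_0)\ne0$ for some $i$. Then $P$ is a nonzero element of $\mathcal F_L$. By (3.13) and (3.9) it is orthogonal, in the form (3.11), to $\mathcal F_{L-1}$ and to all $C_{L,i}$. These span $\mathcal H_L$. Since the form is non-degenerate on $\mathcal H_L$, we have $P\notin\mathcal H_L$. So $P$ has degree $L+1$.

One of these two cases occurs. Otherwise the polynomial
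$$k(\eta)=\sum_{l\le L+1}\sum_i\pi_{l,i}(\eta_0)\pi_{l,i}(\eta)$$
has degree at most $L-1$, while $\int k\phi\,d\nu=\phi(\eta_0)$ for all polynomials $\phi$ of degree at most $L+1$. The choice $\phi=|\eta-\eta_0|^2k$ gives $k=0$, which contradicts the choice $\phi=1$.

Thus $\mathcal P$ contains polynomials of all degrees, and Lemma 5.1 contradicts (5.1). $\square$

### 5.4. Proof of Theorem 4.3

Rescaling time, we may assume that $b\equiv1$. Let $\Omega'=\{|x|<H/2\}$. For a small number $a>0$ put
$$c_1=1,\qquad\sigma_1=0,\qquad\widehat\chi_1=\frac{a\,1_{\Omega'}}{s^2+s+1}.$$
This medium satisfies (2.2)–(2.4) and (ii). Also, $|W_1|\le Ca$ in the half-plane $\Pi=\{\operatorname{Re}s\ge-1/4\}$.

Write $U^b=\rho(x)e^{-s\phi(x)}$. For the point source, $\phi=|x-x_0|$ and $\rho=1/(4\pi\phi)$. For a plane wave, $\phi=\omega\cdot x$ with $|\omega|=1$, and $\rho=1$. The ratio $w=U_1/U^b$ satisfies
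$$w(x)=1-\int_{\Omega'}\frac{e^{-s(|x-y|+\phi(y)-\phi(x))}}{4\pi|x-y|}\,\frac{\rho(y)}{\rho(x)}\,W_1(y,s)\,w(y)\,dy .$$
For $x,y\in\Omega'$ we have $0\le|x-y|+\phi(y)-\phi(x)\le2H$ and $\rho(y)/\rho(x)\le3$. So the Neumann series converges in $C(\overline{\Omega'})$ for all $s\in\Pi$, if $a$ is small. The bound on $a$ does not depend on the incident wave. Thus $w$ is holomorphic in $s$, and $|w-1|\le1/2$. Differentiating the equation in $x$, we obtain
$$|\nabla U_1/U_1|\le C(1+|s|)\quad\text{in }\Omega'\times\Pi .$$

Take a real nonzero function $\beta\in C_0^\infty(\Omega')$ and a small $\theta>0$. Put
$$U_2=U_1\exp\frac{\theta s^2\beta(x)}{(1+s)^4}.$$
Then $U_2=U_1$ outside $\Omega'$. The function $U_2$ is the field of the same incident wave for $c_2=1$, $\sigma_2=0$ and $\widehat\chi_2=\widehat\chi_1+e$, where
$$e=\frac\theta{(1+s)^4}\left(\Delta\beta+2\nabla\beta\cdot\frac{\nabla U_1}{U_1}+\frac{\theta s^2|\nabla\beta|^2}{(1+s)^4}\right).$$

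It remains to check that this is a medium. The function $e$ is holomorphic in $\Pi$, is real for real $s$, and satisfies $|e|\le C\theta(1+|s|)^{-3}$. Inverting the Laplace transform along $\operatorname{Re}s=-1/4$, we obtain a real kernel which vanishes for $t<0$ and is bounded by $Ce^{-t/4}$. So (2.2) and (2.3) hold.

For $s=\mathrm ik$ with real $k$, and $x\in\Omega'$,
$$\operatorname{Re}(s\widehat\chi_1)=\frac{ak^2}{1-k^2+k^4}\ge\frac{ak^2}{1+k^4},\qquad|\operatorname{Re}(se)|=|k\operatorname{Im}e|\le\frac{C\theta k^2}{1+k^4}.$$
For $|k|\le1$ the last estimate uses Cauchy's inequality and the fact that $e(x,0)$ is real. So $\operatorname{Re}(s\widehat\chi_2)\ge0$ on the imaginary axis if $\theta$ is small. Since $s\widehat\chi_2$ is bounded in the right half-plane, the maximum principle gives (2.4).

Finally, $U_1=\rho$ at $s=0$, and $\rho$ is harmonic in $\Omega'$. Hence
$$V_2-V_1=e(\cdot,0)=\theta\,\Delta(\beta\rho)/\rho .$$
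This is not zero, since $\beta\rho$ is a nonzero function with compact support. For small $\theta$ we have $V_2\ge a/2$ in $\Omega'$, so the second medium satisfies (ii). $\square$

### 5.5. Proof of Theorem 4.4

If $\sigma_1\equiv0$ and $\sigma_2\not\equiv0$, we interchange the media. So we may assume that $W_1=s^\kappa(W_0+O(s))$ with $W_0\ne0$ of one sign, and that $W_2=O(s^\kappa)$. Then $r\ge\kappa$ in (5.1). The coefficient of $s^\kappa$ in $W_2$ is either $W_0$ or $W_0-q$.

The kernel of $G$ is $(2\pi)^{-n/2}(s/|x-y|)^{n/2-1}K_{n/2-1}(s|x-y|)$, where $K$ is the Macdonald function. Its standard series shows that (3.2) holds for bounded operators on $L^2(B)$, with
$$\Lambda=(-1)^{n/2}(2\pi)^{-n}s^{n-2}\int_{S^{n-1}}e^{-s\eta\cdot x}e^{s\eta\cdot y}\,d\eta .$$
This is (3.3) with $m=n-2$ and $Y=e^{-s\eta\cdot x}$. Let $\pi_l$ be the row of real orthonormal spherical harmonics of degree $l$, extended as homogeneous harmonic polynomials. By the Funk–Hecke formula, $\Phi_l$ and $\Psi_l$ are nonzero multiples of $\pi_l$. So Lemmas 3.2, 3.3 and 3.4(b) hold, with the same proofs, for $\mathcal F_L=\mathcal H_L$.

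By (2.7), (4.2) and the symmetry of $G$, we have $a_1-a_2=\int(W_1-W_2)U_1U_2\,dx$. Lemma 3.3 then gives
$$\int(W_1-W_2)\,U_1^\mu U_2^\mu\,dx=0\quad\text{for all }\mu\text{ and }\omega. \tag{5.2}$$
Let $N$ be the lowest degree of a nonzero moment of $q$. Taking $\mu=0$ in (5.2), we get $\int q\,dx=0$. So $N=2L+1$ or $N=2L+2$ for some $L\ge0$.

Since $2L<N$, the two media have the same form (3.11) on $\mathcal H_L$, and this form is definite. Apply Lemma 3.4(b) to both of them, with $\mathbf a_L=\pi_L(\omega)^T$ and with $g$ a nonzero multiple of $\pi_{L+1}(x)\pi_{L+1}(\omega)^T$. By (5.2),
$$\int q\,(p_1+\theta P)(p_2+\theta P)\,dx=0\quad\text{for all }\theta\ne0. \tag{5.3}$$
Here $p_j-g\in\mathcal H_L$ and $P\in\mathcal H_L$. The part of $P$ of degree $L$ is a nonzero multiple of $\pi_L(x)\,\Sigma\,\pi_L(\omega)^T$. The matrix $\Sigma$ is the last diagonal block of the inverse Gram matrix of $(\pi_0,\dots,\pi_L)$, so it is definite.

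If $N=2L+1$, put $l=L$ and use the coefficient of $\theta$ in (5.3). If $N=2L+2$, put $l=L+1$, replace $\Sigma$ by the identity, and use the constant term in (5.3). The moments of $q$ of degree below $N$ vanish. So in both cases
$$\pi_{L+1}(\omega)\,X\Sigma\,\pi_l(\omega)^T=0\quad\text{for all }\omega,\qquad X=\int q\,\pi_{L+1}^T\pi_l\,dx. \tag{5.4}$$
Multiply (5.4) by $\int_0^\infty q(t\omega)\,t^{N+n-1}dt$ and integrate over the sphere. We obtain $\operatorname{tr}(X\Sigma X^T)=0$. Hence $X=0$.

Now put $F(\xi)=\int q(x)(\xi\cdot x)^Ndx$. Let $e_1,e_2$ be orthonormal vectors, and put $w=(e_1+\mathrm ie_2)\cdot x$. The powers of $w$ and of $\overline w$ are harmonic. So $X=0$ gives $\int q\,w^{L+1}\overline w^{\,l}dx=0$.

This integral and its conjugate are nonzero multiples of Fourier coefficients of $F(e_1\cos\phi+e_2\sin\phi)$. Their order is $0$ if $N$ is even and $\pm1$ if $N$ is odd. Thus $F$ for even $N$, or each $\xi_jF$ for odd $N$, is an even function whose integrals over all great circles vanish.

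By Funk's theorem, an even continuous function on $S^2$ with this property is zero [6]. Applying it in each three-dimensional subspace, we get $F=0$. So all moments of $q$ of degree $N$ vanish, contrary to the choice of $N$. $\square$
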